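\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\scp}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\p}{\partial}

\begin{document}
\title{Semimartingale driven mechanics through lifted flows:\\ a short proof of the stochastic Hamilton-Pontryagin principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic Hamilton-Pontryagin principle of Street and Takao derives the stochastic Euler-Lagrange equations on a manifold from a semimartingale driven action. We give a short global proof. The process is moved along three explicit flows, with a flow parameter that varies smoothly in time. Under each flow, the exact change in $\int\langle p,\circ\,\diff q\rangle$ is an ordinary Riemann integral, and the three equations of motion then follow from the classical lemma of du Bois-Reymond. We need no fundamental lemma for stochastic integrals, no uniqueness of decompositions and no gluing of charts. The final time may be any predictable stopping time, and we show that predictability cannot be dropped. The same computation yields the stochastic Euler-Poincar\'e reduction theorem.
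\end{abstract}

\tableofcontents

\section{Introduction}

Geometric mechanics obtains equations of motion from an action, and their structure from the symmetries of that action. This programme was extended to systems with noise by Bismut \cite{Bis81}, and has been much studied since Holm \cite{Hol15} used it to derive stochastic fluid models. A noisy path has no velocity, so it is natural to work with the Hamilton-Pontryagin principle \cite{YM06}, in which position, velocity and momentum are independent variables. On a finite dimensional manifold $Q$, Street and Takao \cite{ST23} consider the action
\begin{equation}\label{eq:action}
\mathcal S=\int_{t_0}^{t_1}L(q_t,V_t)\,\diff t+\sum_{i\ge1}\Gamma_i(q_t)\circ\diff S^i_t+\Big\langle p_t,\ \circ\,\diff q_t-V_t\,\diff t-\sum_{i\ge1}\Xi_i(q_t)\circ\diff S^i_t\Big\rangle .
\end{equation}
Here $(q,V,p)$ is a semimartingale in $TQ\oplus T^*Q$, the $S^i$ are continuous real semimartingales and $t_1$ is a stopping time. The Lagrangian $L$, the potentials $\Gamma_i$ and the vector fields $\Xi_i$ are smooth. Their main theorem \cite[Theorem 3]{ST23} states that a critical point of $\mathcal S$, with the endpoints of $q$ held fixed, satisfies in local charts the \emph{stochastic Euler-Lagrange equations}
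\begin{align}
p_t&=\frac{\p L}{\p V},\label{eq:EL-V}\\
\diff q_t&=V_t\,\diff t+\sum_{i\ge1}\Xi_i(q_t)\circ\diff S^i_t,\label{eq:EL-q}\\
\diff p_t&=\frac{\p L}{\p q}\,\diff t+\sum_{i\ge1}\frac{\p}{\p q}\big(\Gamma_i-\scp{p_t}{\Xi_i}\big)\circ\diff S^i_t.\label{eq:EL-p}
\end{align}
On this they build a stochastic Euler-Poincar\'e reduction theorem \cite[Theorem 8]{ST23}.

The existing proofs on manifolds \cite{ST23,Sah25} follow the textbook order. One computes the variation of the action in an arbitrary direction, localises to a chart, and applies a fundamental lemma. For semimartingales each step needs its own apparatus. The first differentiates an integral whose integrator is being varied, the second involves random entry and exit times, and the third is a statement about stochastic integrals.

Our aim is to reach the equations without these steps. Consider the flow of a vector field $X$ on $Q$, lifted to $TQ\oplus T^*Q$. It preserves the one-form $\scp{p}{\dd q}$. If we run it for a time $\epsilon\phi_t$ that depends smoothly on $t$, then
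\[
\int\scp{p^\epsilon}{\circ\,\diff q^\epsilon}=\int\scp{p}{\circ\,\diff q}+\epsilon\int\scp{p}{X(q)}\dot\phi\,\diff t ,
\]
for every $\epsilon$ and without reference to a chart. The variation of the action therefore has the form $\int R\,\dot\phi\,\diff t$ for a single continuous real process $R$. At a critical point $R$ is constant, and this is \eqref{eq:EL-p}. Translations along the two fibres give \eqref{eq:EL-V} and \eqref{eq:EL-q} in the same way.

Two hypotheses of \cite{ST23} have to be made precise. First, we take $t_1$ to be predictable. This covers the chart exit times used in the proof there, and it is automatic in the unaugmented filtration on continuous path space. For general stopping times of an augmented filtration the statement is false (Remark \ref{rmk:predictable}). Second, when there are infinitely many noises, we say what the unspecified regularity assumption of \cite{ST23} has to provide, and we derive this from an explicit summability condition.

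\paragraph{Related works.}
Bou-Rabee and Owhadi \cite{BRO09} proved the principle for Brownian noise and $\Xi_i=0$. L\'azaro-Cam\'i and Ortega \cite{LCO08} treated the Hamiltonian counterpart, and already used variations generated by flows. The proof in \cite{ST23} rests on a fundamental lemma for orthogonal, non-degenerate noises and on the resulting uniqueness of the decomposition of a process along them. It is globalised in an appendix by a calculation on iterated tangent bundles.

The closest work to ours is that of Saha \cite{Sah25,Sah26}, who allows finitely many arbitrary noises and a deterministic final time. We adopt his notion of deformation, and variation fields of the form (function of time)$\times$(vector field) also appear there. His proof of the equations in charts uses a general first variation formula adapted from \cite{LCO08}, an admissibility hypothesis to realise variation fields by deformations, and a stochastic fundamental lemma between the hitting and exit times of a chart. We derive the equations without these three ingredients. For rough paths, smooth perturbations are used in \cite{CHLN22} and in the short proof of Hu and Leok \cite{HL26} on a vector space. For constant vector fields on $\mathbb R^n$, our deformations reduce to such additive perturbations.

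The underlying devices are classical. Letting the parameter of a transformation depend on time is a standard route to Noether's theorem \cite{GL60}. Writing the deterministic Euler-Lagrange equations in terms of lifted vector fields is also well known, see for example \cite{CM10}. The cutoff in Lemma \ref{lem:dBR} is in the spirit of \'Emery's description of predictable times by continuous increasing processes \cite{Eme80}, although we do not use that result. What we add is the observation that these devices suffice for the stochastic theorem on any manifold.

\paragraph{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} collects the standard facts of stochastic calculus that we use.
\item Section \ref{sec:HP} proves the stochastic Hamilton-Pontryagin principle and its converse (Theorem \ref{thm:HP}).
\item Section \ref{sec:EP} deduces the Euler-Poincar\'e reduction theorem (Theorem \ref{thm:EP}).
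\item Appendix \ref{app:series} contains a tail estimate that is relevant only for infinitely many noises.
\end{itemize}

\section{Preliminaries and notations}\label{sec:prelim}

We work on a filtered probability space satisfying the usual conditions, with a constant $t_0\ge0$ and a finite stopping time $t_1>t_0$. Semimartingales are continuous and are considered on $[t_0,t_1]$. We call $t_1$ \emph{predictable} if it is almost surely the limit of an increasing sequence of stopping times $\tau_n<t_1$. The exterior derivative is denoted by $\dd$, and $S^0_t:=t$. For background we refer to \cite{RY99} and \cite[Chapter VII]{Eme89}.

\subsection{Stochastic calculus on manifolds}

Let $Z$ be a semimartingale in a manifold and $\alpha$ a covector-valued semimartingale over $Z$. The Stratonovich integral $\int\scp{\alpha}{\circ\,\diff Z}$ is linear in $\alpha$. It equals $\int H\circ\diff F(Z)$ when $\alpha=H\,\dd F(Z)$ for a real semimartingale $H$ and a smooth function $F$. Stratonovich integrals obey the ordinary rules of substitution and integration by parts, and the chain rule $\circ\,\diff\Psi(Z)=T\Psi(\circ\,\diff Z)$. They are also local: almost surely, $\int U\circ\diff W$ is constant on every interval on which $U$ vanishes or $W$ is constant.

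By a \emph{chart} of $Q$ we mean a relatively compact open subset of a coordinate domain, so that coordinate expressions can be extended globally using a cutoff function. An equation \emph{holds in a chart} if, almost surely, its integrated form holds on every time interval that $q$ spends in the chart. By locality, this does not depend on the extension.

As in \cite[Definition 3]{ST23}, we call $Z$ \emph{compatible} with the noise if $\diff Z=\sum_{i\ge0}F^i\circ\diff S^i$ for some tangent-vector-valued semimartingales $F^i$ over $Z$, the identity being tested against every $\alpha$.

\subsection{Deformations}

For a real semimartingale with canonical decomposition $U=U_{t_0}+M+A$, put $\|U\|:=|U_{t_0}|+[M]_{t_1}^{1/2}+\Var(A)$, where $\Var$ is the total variation on $[t_0,t_1]$. We write $U^\epsilon\to U$ if $\|U^\epsilon-U\|\to0$ in probability. This is the semimartingale topology \cite{Eme79}. It is complete, and stronger than uniform convergence in probability. All limits and series of semimartingales are taken in this sense. By It\^o's formula and the bounds
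\begin{equation}\label{eq:bounds}
\Big\|\int H\,\diff U\Big\|\le\sup|H|\,\|U\|,\qquad \big\|[U,W]\big\|\le[U]_{t_1}^{1/2}[W]_{t_1}^{1/2},
\end{equation}
composition with a smooth map is continuous, and so is the bilinear map $(U,W)\mapsto\int U\circ\diff W$.

Regard a manifold as a closed submanifold of some $\mathbb R^d$. A \emph{deformation} of a semimartingale $Z$ in it is a family of such semimartingales $Z^\epsilon$, with $Z^0=Z$, for which $(Z^\epsilon-Z)/\epsilon$ has a limit $\delta Z$ as $\epsilon\to0$. For smooth $F$ we have
\begin{equation}\label{eq:quotient}
\frac{F(Z^\epsilon)-F(Z)}{\epsilon}=\widetilde F\Big(Z^\epsilon,Z,\frac{Z^\epsilon-Z}{\epsilon}\Big),\qquad \widetilde F(x,y,w):=\int_0^1DF\big(y+r(x-y)\big)w\,\diff r .
\end{equation}
Hence smooth maps send deformations to deformations, and the two continuity statements give
\begin{equation}\label{eq:rules}
\delta F(Z)=\scp{\dd F}{\delta Z},\qquad \delta\int U\circ\diff W=\int\delta U\circ\diff W+\int U\circ\diff\,\delta W .
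\end{equation}

\section{Stochastic Hamilton-Pontryagin principle}\label{sec:HP}

Let $Z=(q,V,p)$ be a semimartingale in $P:=TQ\oplus T^*Q$. In terms of the generalised energies
\[
E_0:=\scp{p}{V}-L(q,V),\qquad E_i:=\scp{p}{\Xi_i(q)}-\Gamma_i(q)\quad(i\ge1),
\]
which are smooth functions on $P$, the action \eqref{eq:action} is
\[
\mathcal S[Z]=\int_{t_0}^{t_1}\scp{p}{\circ\,\diff q}-\sum_{i\ge0}\int_{t_0}^{t_1}E_i(Z)\circ\diff S^i ,
\]
and equations \eqref{eq:EL-V}--\eqref{eq:EL-p} are
\begin{equation}\label{eq:EL}
\frac{\p E_0}{\p V}=0,\qquad \diff q=\sum_{i\ge0}\frac{\p E_i}{\p p}\circ\diff S^i,\qquad \diff p=-\sum_{i\ge0}\frac{\p E_i}{\p q}\circ\diff S^i .
\end{equation}
We write $\delta\mathcal S$ for the limit in probability of $(\mathcal S[Z^\epsilon]-\mathcal S[Z])/\epsilon$. It agrees with the almost sure derivative whenever the latter exists, and it vanishes at an extremum.

For finitely many noises, \eqref{eq:rules} shows that every deformation satisfies
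\begin{equation}\label{eq:termwise}
\delta\sum_{i\ge0}\int E_i(Z)\circ\diff S^i=\sum_{i\ge0}\int\scp{\dd E_i}{\delta Z}\circ\diff S^i ,
\end{equation}
and we assume nothing further about the $S^i$. For infinitely many noises, \cite{ST23} assumes sufficient regularity of the coefficients and differentiates term by term. We take this assumption to mean that the series in \eqref{eq:termwise} converge and that \eqref{eq:termwise} holds. Appendix \ref{app:series} proves both for the driving semimartingales of \cite{ST23}, under a summability condition on the coefficients.

\subsection{Three flows and a balance law}

Let $X$ be a complete vector field on $Q$ with flow $\sigma_s$, and let $f\in C^\infty(Q)$. We use the following flows $\Phi_s$ on $P$, each paired with a function $J$ on $P$:
\begin{align*}
\text{(a)}\quad&\Phi_s(q,V,p)=\big(q,\ V+sX(q),\ p\big),&J&=0,\\
\text{(b)}\quad&\Phi_s(q,V,p)=\big(q,\ V,\ p-s\,\dd f(q)\big),&J&=f(q),\\
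\text{(c)}\quad&\Phi_s(q,V,p)=\big(\sigma_s(q),\ T_q\sigma_sV,\ ((T_q\sigma_s)^{-1})^*p\big),&J&=\scp{p}{X(q)}.
\end{align*}
In each case $Y$ denotes the vector field on $P$ that generates $\Phi$.

\begin{definition}[Elementary deformations]
A \emph{test process} is an adapted real process $\phi$ whose paths are almost surely smooth and compactly supported in $(t_0,t_1)$. An \emph{elementary deformation} of $Z$ is one of the form
\[
Z^\epsilon_t:=\Phi_{\epsilon\phi_t}(Z_t),
\]
where $\phi$ is a test process and $\Phi$ is a flow of type (a), (b) or (c).
\end{definition}

As the image of $(\epsilon\phi,Z)$ under a smooth map, this is a deformation, with $\delta Z=\phi\,Y(Z)$. It is adapted, it is pathwise smooth in $\epsilon$, and it equals $Z$ at $t_0$ and $t_1$. It also preserves compatibility. Indeed, $\dot\phi$ is a semimartingale, and $\diff Z=\sum_iF^i\circ\diff S^i$ implies
\begin{equation}\label{eq:compatible}
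\diff Z^\epsilon=\sum_{i\ge0}T\Phi_{\epsilon\phi}F^i\circ\diff S^i+\epsilon\,\dot\phi\,Y(Z^\epsilon)\,\diff t .
\end{equation}

The first lemma is that of du Bois-Reymond. It involves no stochastic integral, and the middle paragraph of its proof is needed only when $t_1$ is random.

\begin{lemma}\label{lem:dBR}
Let $t_1$ be predictable and let $R$ be a continuous real process. If $\int_{t_0}^{t_1}R\,\dot\phi\,\diff t=0$ almost surely for each test process $\phi$, then $R$ is almost surely constant on $[t_0,t_1]$. If $t_1$ is deterministic, then deterministic $\phi$ suffice.
\end{lemma}

\begin{proof}
It is enough to show that, for $u>t_0$ and deterministic $\psi\in C_c^\infty(t_0,u)$, we have $\int R\,\dot\psi\,\diff t=0$ almost surely on $\{u<t_1\}$. Indeed, taking for $\dot\psi$ the difference of approximate identities at two points $r,s\in(t_0,u)$ then gives $R_r=R_s$ almost surely on this event, and we let $r,s,u$ range over the rationals. For deterministic $t_1$ we simply take $\phi=\psi$.

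In general, let $\tau_n<t_1$ be stopping times increasing to $t_1$, and choose constants $h_n>0$ with $\mathbb P(\tau_n+h_n\ge t_1)\le1/n$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\phi^m_t:=\psi(t)\prod_{n\ge m}\chi\Big(\frac{t-\tau_n}{h_n}\Big).
\]
Each factor is adapted, being a function of $t-t\wedge\tau_n$. Almost surely, $\tau_n+h_n<t_1$ for some $n\ge m$. The product vanishes from that time on, and until then all but finitely many factors equal $1$. So $\phi^m$ is a test process. It equals $\psi$ on the event $\{u\le\tau_m\}$, and these events cover $\{u<t_1\}$.
\end{proof}

The second lemma contains the whole variational calculation.

\begin{lemma}[Balance law]\label{lem:balance}
Let $t_1$ be predictable and let $\Phi$ be a flow of type (a), (b) or (c). If $\delta\mathcal S=0$ for the elementary deformations along $\Phi$, then
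\begin{equation}\label{eq:balance}
\diff J(Z)=-\sum_{i\ge0}(YE_i)(Z)\circ\diff S^i\qquad\text{on }[t_0,t_1].
\end{equation}
If $t_1$ is deterministic, then deterministic $\phi$ suffice.
\end{lemma}

\begin{proof}
We claim that, for every $\epsilon$,
\begin{equation}\label{eq:exact}
\int_{t_0}^{t_1}\scp{p^\epsilon}{\circ\,\diff q^\epsilon}-\int_{t_0}^{t_1}\scp{p}{\circ\,\diff q}=\epsilon\int_{t_0}^{t_1}J(Z)\,\dot\phi\,\diff t .
\end{equation}
In case (a) both sides vanish. In case (b) the left side is $-\epsilon\int\phi\circ\diff f(q)$, and we integrate by parts. In case (c), the chain rule and the identity $X(\sigma_s(q))=T_q\sigma_sX(q)$ give
\[
\circ\,\diff q^\epsilon=T_q\sigma_{\epsilon\phi}\big(\circ\diff q+\epsilon\,\dot\phi\,X(q)\,\diff t\big),
\]
and pairing with $p^\epsilon$ cancels the factor $T_q\sigma_{\epsilon\phi}$. This proves \eqref{eq:exact}.

Put $I_t:=\sum_{i\ge0}\int_{t_0}^t(YE_i)(Z)\circ\diff S^i$, which is the right side of \eqref{eq:termwise} for the deformation $\Phi_\epsilon(Z)$. By \eqref{eq:exact}, \eqref{eq:termwise} and an integration by parts,
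\[
\delta\mathcal S=\int_{t_0}^{t_1}J(Z)\,\dot\phi\,\diff t-\int_{t_0}^{t_1}\phi\circ\diff I=\int_{t_0}^{t_1}\big(J(Z)+I\big)\,\dot\phi\,\diff t .
\]
Lemma \ref{lem:dBR} shows that $J(Z)+I$ is constant, which is \eqref{eq:balance}.
\end{proof}

\subsection{The stochastic Euler-Lagrange equations}

It remains to read off the balance law in coordinates.

\begin{theorem}[Stochastic Hamilton-Pontryagin principle]\label{thm:HP}
Let $t_1$ be predictable and let $Z=(q,V,p)$ be a semimartingale in $TQ\oplus T^*Q$.
\begin{enumerate}
\item If $\delta\mathcal S=0$ for every elementary deformation of $Z$, then \eqref{eq:EL-V}--\eqref{eq:EL-p} hold in every chart.
\item Conversely, if these equations hold in every chart, then $\delta\mathcal S=0$ for every deformation with $\delta q_{t_0}=0$ and $\delta q_{t_1}=0$.
\end{enumerate}
In particular, a compatible process $Z$ is a critical point of $\mathcal S$ among the compatible processes with the same endpoints $q_{t_0}$ and $q_{t_1}$ if and only if it solves \eqref{eq:EL-V}--\eqref{eq:EL-p}.
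\end{theorem}

\begin{remark}
The statement of \cite[Theorem 3]{ST23} is the ``only if'' half of the last sentence, so it needs only part 1. We include part 2 because it is used in the reduction theorem. Its proof is the usual first variation computation, as in \cite{LCO08,Sah25}.
\end{remark}

\begin{proof}
\emph{Part 1.} Given a chart and an index $k$, choose compactly supported $X$ and $f$ that equal $\p/\p q^k$ and $q^k$ on the chart. Over the chart, the pairs $(Y,J)$ of types (a), (b) and (c) are
\[
\Big(\frac{\p}{\p V^k},\,0\Big),\qquad\Big(-\frac{\p}{\p p_k},\,q^k\Big),\qquad\Big(\frac{\p}{\p q^k},\,p_k\Big).
\]
Only $E_0$ depends on $V$, so for the first pair \eqref{eq:balance} reads $(\p E_0/\p V^k)\,\diff t=0$. By continuity this is the first equation in \eqref{eq:EL}. For the other two pairs, \eqref{eq:balance} is precisely the second and the third equation in \eqref{eq:EL}.

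\emph{Part 2.} Embed $Q$ in a Euclidean space with coordinates $x^k$. Let $X_k$ be the orthogonal projection of the $k$-th basis vector onto $TQ$, and put $y_k:=\scp{p}{X_k(q)}$. Then the one-form $\theta=\scp{p}{\dd q}$ on $P$ equals $\sum_ky_k\,\dd x^k$. Since $\delta x^k$ vanishes at both ends, \eqref{eq:rules} and an integration by parts give
\[
\delta\int_{t_0}^{t_1}\scp{p}{\circ\,\diff q}=\sum_k\int_{t_0}^{t_1}\big(\delta y_k\circ\diff x^k-\delta x^k\circ\diff y_k\big)=\int_{t_0}^{t_1}\dd\theta(\delta Z,\circ\,\diff Z).
\]
Thus $\delta\mathcal S=D_{t_1}$, where $D_t:=\int_{t_0}^t\dd\theta(\delta Z,\circ\,\diff Z)-\sum_i\int_{t_0}^t\scp{\dd E_i}{\delta Z}\circ\diff S^i$. In any chart we have $\dd\theta=\sum_k\dd p_k\wedge\dd q^k$, so
\[
\diff D=\Big\langle\delta p,\ \circ\,\diff q-\sum_i\frac{\p E_i}{\p p}\circ\diff S^i\Big\rangle-\Big\langle\circ\,\diff p+\sum_i\frac{\p E_i}{\p q}\circ\diff S^i,\ \delta q\Big\rangle-\Big\langle\frac{\p E_0}{\p V},\ \delta V\Big\rangle\diff t ,
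\]
which vanishes by \eqref{eq:EL}. Countably many charts cover $Q$, so almost every path of $D$ is locally constant. Hence $D_{t_1}=D_{t_0}=0$.

The last assertion follows because elementary deformations fix the endpoints and, by \eqref{eq:compatible}, preserve compatibility.
\end{proof}

\begin{remark}
Parts 1 and 2 and their proofs remain valid for an arbitrary semimartingale $S^0$, provided \eqref{eq:EL-V} is read as $(p-\p L/\p V)\circ\diff S^0=0$. This recovers Saha's version of the principle \cite{Sah25}, as stated in \cite[Section 3]{Sah26}, without its admissibility hypothesis.
\end{remark}

\begin{remark}[The final time]\label{rmk:predictable}
Deterministic times, exit times of $q$ from open sets, and all stopping times of a Brownian filtration are predictable. So are all stopping times of the unaugmented filtration generated by the noise, when the noise is realised as the coordinate process on the space of continuous paths \cite[IV.94--97]{DM78}. For an arbitrary stopping time $t_1$, part 1 still gives the equations up to any predictable time $\tau$ with $t_0<\tau\le t_1$, by using test processes supported before $\tau$.

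The equations can fail on $[t_0,t_1]$ without predictability. Let $W$ be a Brownian motion, let $t_1-t_0$ be an independent exponential variable of mean one, and put
\[
S^1_t:=\int_0^te^{-s}\big(1+\mathbf 1_{\{s>t_1\}}\big)\,\diff W_s .
\]
This is an $L^2$-bounded martingale with strictly increasing bracket, so $(t,S^1_t)$ is a driving semimartingale in the sense of \cite[Definition 2]{ST23}. The bracket reveals $t_1$, and the usual augmentation of the filtration of $S^1$ is that of $(W_t,\mathbf 1_{\{t\ge t_1\}})$. In this filtration $\mathbf 1_{\{t\ge t_1\}}-(t\wedge t_1-t_0)^+$ is a martingale. Therefore
\[
\mathbb E\,H_{t_1}=\mathbb E\int_{t_0}^{t_1}H_t\,\diff t
\]
for every continuous adapted $H\ge0$. Taking $Q=\mathbb R$ and $H=|q^\epsilon-q|$, we see that fixing $q_{t_1}$ fixes the whole path of $q$. Now let $L=V^2/2$, $\Xi_1=0$ and $\Gamma_1=0$. The process $(q,V,p)=(t^2/2,\,t,\,t)$ is critical, because $\delta\mathcal S=\int\big((V-p)\,\delta V+(\dot q-V)\,\delta p\big)\diff t=0$. It does not satisfy \eqref{eq:EL-p}, which here reads $\diff p=0$.
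\end{remark}

\section{Symmetry reduction}\label{sec:EP}

Let $Q=G$ be a Lie group with Lie algebra $\mathfrak g$, and write left translation of tangent vectors by juxtaposition. As in \cite[Section 4.4]{ST23}, let $t_1$ be deterministic, $L(g,V)=\ell(g^{-1}V)$, $\Gamma_i=0$ and $\Xi_i(g)=g\xi_i$ with $\xi_i\in\mathfrak g$. We identify $P$ with $G\times\mathfrak g\times\mathfrak g^*$ through $v:=g^{-1}V$ and $\scp{\mu}{\zeta}:=\scp{p}{g\zeta}$. Then $E_0=\scp{\mu}{v}-\ell(v)$ and $E_i=\scp{\mu}{\xi_i}$, and the action takes the reduced form
\begin{equation}\label{eq:reduced}
\mathcal S=\int_{t_0}^{t_1}\ell(v)\,\diff t+\Big\langle\mu,\ g^{-1}\circ\diff g-v\,\diff t-\sum_{i\ge1}\xi_i\circ\diff S^i\Big\rangle .
\end{equation}
Here $\scp{\mu}{g^{-1}\circ\diff g}$ means $\scp{p}{\circ\,\diff g}$. For compatible $g$ this agrees with the definition in \cite{ST23}.

The \emph{reduced principle} requires $\delta\mathcal S=0$ when $v$ and $\mu$ are deformed arbitrarily and $g$ is deformed as in \cite{ACC14}, that is,
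\[
g^\epsilon_t=g_t\,e_{\epsilon,t},\qquad \dot e_{\epsilon,t}=\epsilon\,e_{\epsilon,t}\,\dot\eta_t,\qquad e_{\epsilon,t_0}=e,
\]
where $\eta$ is a deterministic $C^1$ curve in $\mathfrak g$ vanishing at $t_0$ and $t_1$. The solution of this ODE is differentiable in $\epsilon$ as a $C^1$ curve, with derivative $\eta$ at $\epsilon=0$. So $g^\epsilon$ is a deformation with $\delta g=g\eta$. Below, $\Ad^*_g$ and $\ad^*_\xi$ denote the transposes of $\Ad_g$ and $\ad_\xi$.

\begin{theorem}[Stochastic Euler-Poincar\'e reduction]\label{thm:EP}
In this setting the following are equivalent.
\begin{enumerate}
\item The process $(g,V,p)$ is a critical point of \eqref{eq:action} with the endpoints of $g$ fixed.
\item The stochastic Euler-Lagrange equations \eqref{eq:EL-V}--\eqref{eq:EL-p} hold.
\item The process $(g,v,\mu)$ satisfies the reduced principle for \eqref{eq:reduced}.
\item We have $\mu=\delta\ell/\delta v$ and $\diff g=gv\,\diff t+\sum_{i\ge1}g\xi_i\circ\diff S^i$, and the stochastic Euler-Poincar\'e equation holds:
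\begin{equation}\label{eq:EP}
\diff\mu=\ad^*_v\mu\,\diff t+\sum_{i\ge1}\ad^*_{\xi_i}\mu\circ\diff S^i .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The first two relations in statement 4 are \eqref{eq:EL-V} and \eqref{eq:EL-q} in the new variables. They recover $\mu$ and $g$ from $v$, and are implicit in the statement of \cite[Theorem 8]{ST23}.
\end{remark}

\begin{proof}
Theorem \ref{thm:HP} shows that 1 and 2 are equivalent and that 2 implies 3.

Assume 3. Elementary deformations of types (a) and (b) do not move $g$, so they are allowed in the reduced principle. As before, they give \eqref{eq:EL-V} and \eqref{eq:EL-q}. For the left-invariant field $X(g)=g\zeta$, type (c) reads
\[
\Phi_s(g,v,\mu)=\big(g\exp(s\zeta),\ \Ad_{\exp(-s\zeta)}v,\ \Ad^*_{\exp(s\zeta)}\mu\big),\qquad J=\scp{\mu}{\zeta}.
\]
For deterministic $\phi$ the resulting deformation is also allowed, since $\eta_t=\phi_t\zeta$ gives $e_{\epsilon,t}=\exp(\epsilon\phi_t\zeta)$. Differentiating at $s=0$, we find
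\[
YE_0=-\Big\langle\ad^*_v\frac{\delta\ell}{\delta v},\ \zeta\Big\rangle,\qquad YE_i=-\big\langle\ad^*_{\xi_i}\mu,\ \zeta\big\rangle\quad(i\ge1).
\]
As $\mu=\delta\ell/\delta v$, the balance law \eqref{eq:balance} is \eqref{eq:EP} paired with $\zeta$. This proves 4.

Assume 4. Then \eqref{eq:EL-V} and \eqref{eq:EL-q} hold, and by the computation just made, so does the balance law of type (c) for every left-invariant $X$. In a chart, with summation over $j$ and $k$,
\[
J=p_kX^k,\qquad Y=X^k\frac{\p}{\p q^k}+V^j\frac{\p X^k}{\p q^j}\frac{\p}{\p V^k}-p_j\frac{\p X^j}{\p q^k}\frac{\p}{\p p_k}.
\]
Expand $\diff J$ by the product rule. In \eqref{eq:balance}, the terms containing derivatives of $X$ drop out by the first two equations in \eqref{eq:EL}, leaving
\[
\Big\langle\circ\,\diff p+\sum_{i\ge0}\frac{\p E_i}{\p q}\circ\diff S^i,\ X\Big\rangle=0 .
\]
Each coordinate field is a combination of left-invariant fields with smooth coefficients, so \eqref{eq:EL-p} follows. This proves 2.
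\end{proof}

\section{Summary and discussion}

The three stochastic Euler-Lagrange equations and the stochastic Euler-Poincar\'e equation are instances of one scalar identity, the balance law \eqref{eq:balance}. Noether's theorem is another, since $J(Z)$ is conserved whenever $YE_i=0$ for all $i$. The identity holds on the whole time interval, and coordinates are used only afterwards to display it. Its proof never separates the coefficients of the different noises. This is why uniqueness of decompositions and the stochastic Lin constraints of \cite{ST23} are not needed, and why finitely many noises may be correlated or degenerate.

Like \cite{ST23}, we have worked in finite dimensions. We have not discussed the dissipative systems studied there, which do not rely on the variational principle. The identity \eqref{eq:exact} makes formal sense for right translations on a diffeomorphism group, and it would be of interest to know whether it also shortens rigorous derivations of stochastic fluid models.

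\appendix

\section{Infinitely many noises}\label{app:series}

Let $A^i$ be the finite variation part of $S^i$. The driving semimartingales of \cite[Definition 2]{ST23} satisfy $[S^i,S^j]=0$ for $i\ne j$, and this is the only property of them that we use.

\begin{lemma}
Suppose that $[S^i,S^j]=0$ for $i\neq j$. Suppose also that, for every compact $K\subset P$, the numbers $c_i=\|E_i\|_{C^2(K)}$ satisfy
\begin{equation}\label{eq:summable}
\sum_{i\ge1}\Big(c_i\Var(A^i)+c_i^2\,[S^i]_{t_1}\Big)<\infty\qquad\text{almost surely}.
\end{equation}
Then, for every deformation, the series in \eqref{eq:termwise} converge and \eqref{eq:termwise} holds.
\end{lemma}

For independent Brownian motions, \eqref{eq:summable} says that the local $C^2$ norms of $\Xi_i$ and $\Gamma_i$ are square summable.

\begin{proof}
Extend all the $E_i$ from $P$ to $\mathbb R^d$ using one tubular neighbourhood and one cutoff function, so that \eqref{eq:summable} holds for their $C^2$ norms on balls. By \eqref{eq:quotient}, the difference quotient of $E_i$ is $\widetilde E_i(U^\epsilon)$, where
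\[
U^\epsilon:=\big(Z^\epsilon,\,Z,\,(Z^\epsilon-Z)/\epsilon\big)\longrightarrow U^0:=(Z,Z,\delta Z),
\]
and $\widetilde E_i(U^0)=\scp{\dd E_i}{\delta Z}$. On any ball $B\subset\mathbb R^{3d}$, the numbers $b_i:=\|\widetilde E_i\|_{C^1(B)}$ again satisfy \eqref{eq:summable}. For a semimartingale $U$ with components $U_a$, conversion to It\^o form gives
\[
T_{m,n}(U):=\sum_{i=m}^n\int\widetilde E_i(U)\circ\diff S^i=\sum_{i=m}^n\int\widetilde E_i(U)\,\diff S^i+\frac12\sum_a\Big[U_a,\ \sum_{i=m}^n\int\p_a\widetilde E_i(U)\,\diff S^i\Big].
\]
On the event that $U$ stays in $B$, orthogonality and \eqref{eq:bounds} yield
\[
\|T_{m,n}(U)\|\le\sum_{i\ge m}b_i\Var(A^i)+\Big(1+\sum_a\|U_a\|\Big)\Big(\sum_{i\ge m}b_i^2\,[S^i]_{t_1}\Big)^{1/2}.
\]
Since $B$ is arbitrary, the series $\sum_i\int\widetilde E_i(U)\circ\diff S^i$ converges for every $U$. Along any sequence $\epsilon\to0$, the variables $\sup|U^\epsilon|$ and $\|U^\epsilon_a\|$ are bounded in probability, so the convergence is uniform along the sequence. We may therefore let $\epsilon\to0$ term by term, which is \eqref{eq:termwise}. The same estimate with $E_i$ and $Z^\epsilon$ in place of $\widetilde E_i$ and $U$ shows that the series in the action itself converges.
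\end{proof}

\end{document}
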